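# Coexistence of Néel order and the Haldane gap in a model of $(R_x\mathrm{Y}_{1-x})_2\mathrm{BaNiO}_5$ at arbitrary coupling and dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $S=1$ Heisenberg chains linked by randomly diluted rare-earth spins through an Ising exchange. We prove that both sublattices order at low temperature for every non-zero coupling and concentration. In the ordered ground state the Ni-chain excitations keep a gap, however strong the coupling and whatever the pattern of dilution. In the undiluted system the mean energy of the transverse mode grows at least quadratically with the ordered moment. At weak coupling the transverse spectrum approaches that of an isolated Haldane chain, even when the rare-earth spins have quantum dynamics of their own. No mean-field or continuum approximation is used.

---

Haldane predicted in 1983 that an antiferromagnetic (AF) Heisenberg chain of integer spins has a disordered ground state and a gap [1]. For $S=1$ this has recently received a computer-assisted proof [2]. On every even ring of $L\ge60$ sites with exchange $J$, the ground state is unique and the gap exceeds $\frac{4}{105}\ln\frac{80}{79}\,J$.

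The nickelates $(R_x\mathrm{Y}_{1-x})_2\mathrm{BaNiO}_5$ raise the question of what becomes of this gap in an ordered magnet. Neutron scattering showed that 1-D gap modes persist on the Ni-chains below the Néel temperature. Zheludev attributed them to Haldane chains polarized by the staggered exchange field of the $R$ ions [3]. Maslov and Zheludev developed this picture with an effective field theory and a single-mode approximation. They obtained $\Delta_\perp^2/\Delta^2=1+1.56M^2+\dots$ for the transverse gap as a function of the ordered Ni spin $M$ [4]. Further support came from density-matrix renormalization and $\sigma$-model calculations [5], from Monte Carlo simulations with Ising-type $R$–Ni exchange [6], and from matrix-product models [7].

Less has been proved. Rayudu and Takahashi [8] and Bravyi, Gosset, Liu and Wong [9] showed that a staggered field opens a gap in any bipartite Heisenberg AF. The stronger bound [9] equals the *smallest* local field. It does not involve the Haldane gap, and it is zero as soon as one Ni site lacks a magnetic neighbor, as happens for $x<1$. The main goal of this paper is to prove the coexistence for all couplings and concentrations.

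Our model is of the type simulated in Ref. [6]. The $S=1$ spins occupy a periodic $L\times L\times L$ lattice, with $L$ even, and $j$ is the coordinate along the chains. There is an $R$ site at the midpoint of each bond perpendicular to the chains, so there are two $R$ sites per Ni. Independently with probability $x$, each carries a pseudo-spin with Pauli matrices $\sigma_r$. The Hamiltonian is

$$
\mathcal H=J\sum_{j,u}\mathbf S_{j,u}\cdot\mathbf S_{j+1,u}+\lambda\sum_{\langle r,i\rangle}\sigma_r^zS_i^z-\Gamma\sum_r\sigma_r^x . \tag{1}
$$

Here $u$ labels the chains, $\langle r,i\rangle$ runs over neighboring $R$–Ni pairs, and $J,\lambda>0$. The parameter $\Gamma\ge0$ is a crystal-field splitting, absent for Kramers ions such as Nd$^{3+}$. For fixed $\sigma_r^z$, each chain is described by

$$
H(h)=J\sum_j\mathbf S_j\cdot\mathbf S_{j+1}-\sum_j(-1)^jh_jS_j^z . \tag{2}
$$

In the Néel configuration $h_j=\lambda n_j$, where $n_j\in\{0,\dots,4\}$ counts the magnetic neighbors of site $j$.

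Let $\Delta>0$ be a lower bound on the gap of $H_0=H(0)$ for all even $L\ge L_0$, as supplied by Ref. [2]. Only such $L$ are considered. Define the zero-field ground-state correlation function

$$
C(j,\tau)=(-1)^j\langle S_0^z\,e^{-\tau(H_0-E_0)}S_j^z\rangle\ge0 .
$$

The gap gives $C\le e^{-\Delta\tau}$. Combining this with the clustering theorem of Nachtergaele and Sims, which covers imaginary times (Theorem 2 of Ref. [10]), gives

$$
C(j,\tau)\le c_0\,e^{-\max(\mu|j|,\,\Delta\tau)}, \tag{3}
$$

where $c_0$ and $\mu>0$ depend only on $\Delta/J$, and $|j|$ is distance on the ring. Hence the field $h_*$ defined by

$$
\frac1{h_*}=\sup_L\;2\sum_j\int_0^\infty\sqrt{C(j,\tau)}\,d\tau \tag{4}
$$

is strictly positive. Our results are the following.

**(1)** *The system always orders.* There are absolute constants $c_1,c_2>0$ with the following property. Let $\lambda>0$ and $0<x\le1$, and suppose that $T$ and $\Gamma$ do not exceed

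$$
T_0=c_1\min(J,\lambda^2/J)\,e^{-c_2/x}.
$$

Then the mean-square staggered magnetizations per site of both sublattices, averaged over the dilution, stay bounded away from zero as $L\to\infty$.

**(2)** *The gap survives at every coupling.* Let the real fields $h_j$ satisfy $|h_j-\bar h|\le\delta<\sqrt{h_*^2+\bar h^2}$. Then $H(h)$ has a unique ground state, and

$$
\operatorname{gap}H(h)\ \ge\ \sqrt{h_*^2+\bar h^2}-\delta . \tag{5}
$$

Consequently, at $\Gamma=0$, for every pattern of dilution and every ground-state configuration of the $R$ spins, all Ni-chain excitations cost at least $\sqrt{h_*^2+4\lambda^2}-2\lambda>0$. For $x=1$ they cost at least $\sqrt{h_*^2+16\lambda^2}$.

**(3)** *Ordering raises the mean energy of the mode.* Take $x=1$ and $T=\Gamma=0$, so that $h_j=h=4\lambda$. Let $I_n=\int\omega^nS^\perp(\pi,\omega)\,d\omega$ be the moments of one transverse component of the structure factor at the 1-D zone center. Put $\bar\omega^2=I_1/I_{-1}$; this is the squared gap if a single mode carries all the intensity. For all $h>0$,

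$$
\bar\omega^2(h)\ \ge\ \bar\omega^2(0)\,\bigl(1+M^2/6\bigr). \tag{6}
$$

**(4)** *At weak coupling the modes are those of the Haldane chain.* Let $T=0$ and $\lambda\le c_3J$, with $\Gamma$ and the dilution arbitrary. The transverse Ni structure factor is independent of the momentum perpendicular to the chains, and vanishes for $\omega<\Delta-c_4\sqrt{J\lambda}$. Its Laplace transform differs from that of an isolated chain by at most $c_5\lambda/J$, uniformly in momentum, imaginary time and $L$. The constants depend only on $\Delta/J$.

Results (1) and (3) do not use Ref. [2]. We prove (2), (4) and (3) first, since all three come from the Lee–Yang property of the chain. This property is due to Asano and to Suzuki and Fisher [11]. We derive the form we need in the language of stable polynomials [12,13].

From now on the spins on odd sites are rotated by $\pi$ about $z$. The off-diagonal elements of $H(h)$ are then non-positive, and they connect all basis states with a given $m=S^z_{\rm tot}$. The lowest level $E_m$ in each sector is therefore simple and has a positive eigenvector. Since the exchange is isotropic, $H(h)$ is unitarily equivalent to $H_0-\sum h_jS_j^x$ and to $H_0-\sum h_jS_j^y$.

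Represent each $S=1$ by two qubits, with $0$ denoting spin up. Let $\Pi$ project on the states that are symmetric in every pair. Up to a constant,

$$
-H_0=\frac J2\sum Q,\qquad Q=(|01\rangle+|10\rangle)(\langle01|+\langle10|),
$$

where the sum runs over all pairs of qubits on neighboring sites.

A polynomial is *stable* if it has no zeros when all its variables lie in the open upper half-plane. The stable polynomials, together with $0$, are closed under products, limits at bounded degree, substitution of a real value for a variable, and the operation $\partial_u+\partial_v$ [13]. To a qubit operator $O$ we assign the symbol

$$
\sum_{s,s'}\langle s|O|s'\rangle\prod_a z_a^{s_a}w_a^{1-s'_a}.
$$

Matrix products and traces are formed by applying $\partial_u+\partial_v$ at $u=v=0$ to each contracted pair of variables. They therefore preserve stability.

Three kinds of operators have stable symbols.

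i) A positive diagonal one-qubit matrix has symbol $aw+bz$ with $a,b>0$.

ii) The operator $1+tQ$ with $t>0$, and the symmetrizer of two qubits, have symbols proportional to $(a-b)(c-d)+t(a-d)(c-b)$. Here $(a,b,c,d)=(z_1,-w_1,w_2,-z_2)$ for the first, and $(z_1,-w_1,z_2,-w_2)$ with $t=1$ for the second. A zero would mean a negative cross-ratio, so $a,b,c,d$ would lie on a circle or line in this cyclic order. This is impossible, because $a,c$ are above the real axis and $b,d$ are below it.

iii) For $\alpha=0,\pm1$, the operator $1+\zeta(i\sigma^y+\alpha\sigma^z)$ has symbol

$$
\zeta(z+w)\left(\frac1\zeta+r_\alpha\right),\qquad r_\alpha=\frac{1-zw+\alpha(w-z)}{z+w}.
$$

Since $1/r_1=(1-z)^{-1}-(1+w)^{-1}$, we have $\operatorname{Im}r_1<0$. The same holds for $r_{-1}$ by symmetry, and for $r_0$ by averaging. So the symbol is stable in $(z,w,\zeta)$.

By the Trotter formula, $\Pi e^{-\tau H(h)}$ has a stable symbol for real $h$. Placing iii) between two projectors $\Pi$ gives the $S=1$ operator $1+\zeta A_\alpha$, where $A_\alpha=iS^y+\alpha S^z$ is a real matrix. It follows that

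$$
p(\zeta)=\operatorname{Tr}\prod_{n=1}^{\beta/\epsilon}\Bigl[e^{-\epsilon H_0}\prod_{j,\alpha}\bigl(1+\zeta_{j,n,\alpha}A_{j,\alpha}\bigr)\Bigr] \tag{7}
$$

is real, stable and *multi-affine*, that is, of degree at most one in each variable. The index $\alpha$ may range over any subset of $\{0,\pm1\}$.

We now establish three lemmas. The first controls the zeros and the correlations by the two-point function at $\zeta=0$ alone. Let $p$ be any real, stable, multi-affine polynomial with $p(0)\ne0$. At real points where $p\neq0$, Brändén's inequality [14] says that

$$
G_{ab}=-\partial_a\partial_b\ln|p|\ge0 .
$$

Put $K_{ab}=\sqrt{G_{ab}}$. Choose weights with $1\le W_{ab}\le W_{ac}W_{cb}$, and define

$$
k(\zeta)=\max_a\sum_bW_{ab}K_{ab},\qquad q(\zeta)=\max_{a,b}W_{ab}K_{ab}.
$$

Let $k_0$ and $q_0$ be their values at $\zeta=0$.

**(A)** *If $\eta k_0<1$, then $p$ has no zeros in the real cube $|\zeta_a|\le\eta$. If $\eta k_0\le\frac12$, then throughout the cube*

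$$
W_{ab}K_{ab}(\zeta)\le2q_0,\qquad W_{ab}|K_{ab}(\zeta)-K_{ab}(0)|\le4\eta k_0q_0 . \tag{8}
$$

To prove this, let $c\ne a,b$. Shifting $\zeta_c$ by $t$ multiplies $p$ by $1+tu$, where $u=\partial_c\ln|p|$. Hence $G_{ab}$ becomes

$$
G_{ab}+v\,\partial_cG_{ab}+v^2G_{ac}G_{bc},\qquad v=\frac t{1+tu}.
$$

This is non-negative for all real $v$, so

$$
|\partial_cG_{ab}|\le2K_{ab}K_{ac}K_{cb}. \tag{9}
$$

The discriminant argument used here is that of Wagner and Wei [15]. If $c$ equals just one of $a,b$, Eq. (9) follows from the symmetry of third derivatives. If $a=b=c$ it is an equality, by direct computation.

Now follow the ray $\theta\zeta$, $0\le\theta\le1$, as long as $p\ne0$. Apply Eq. (9) to $\sqrt{G_{ab}+\kappa}$, integrate, and let $\kappa\to0$:

$$
|K_{ab}(\theta\zeta)-K_{ab}(0)|\le\eta\int_0^\theta\sum_cK_{ac}K_{cb}\,d\theta' . \tag{10}
$$

Thus $k\le k_0+\eta\int k^2$ and $q\le q_0+\eta\int kq$. These inequalities imply

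$$
\frac k{k_0},\ \frac q{q_0}\ \le\ \frac1{1-\theta\eta k_0}.
$$

Moreover $|d\ln|p|/d\theta|\le\eta\sum_aK_{aa}$ remains bounded, so $p$ cannot reach zero. Substituting the bounds on $k$ and $q$ into Eq. (10) gives Eq. (8).

The second lemma enlarges the zero-free set, and is what allows strong fields. Related extensions of Lee–Yang zero-free regions appear in Ref. [16].

**(B)** *If $p$ has no zeros in the real cube $|\zeta_a|\le\eta$, then it has none when all $\zeta_a$ lie in one open disc whose boundary passes through $\pm\eta$.*

Substitute $\zeta_a=\eta(y_a-1)/(y_a+1)$ and multiply by $\prod(y_a+1)$. The result $P(y)$ is real, stable and multi-affine. It has a fixed sign, say positive, for positive $y_a$. Sending each $y_a$ to $0$ or $\infty$ shows that all its coefficients are non-negative.

The homogenization $y_0^dP(y/y_0)$, with $d=\deg P$, of a stable polynomial with non-negative coefficients is stable [12]. Evaluate it at $(e^{i\theta}y,e^{i\theta})$, with $0<\theta<\pi$. We find that $P(y)\ne0$ whenever $\operatorname{Im}(e^{i\theta}y_a)>0$ for all $a$. These half-planes correspond exactly to the discs in (B).

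The third lemma deals with excitations that do not change $m$.

**(C)** *Let $h$ be real, and suppose that $E_m\ge E_0+\gamma$ for all $m\ne0$, with $\gamma>0$. Then every excited level with $m=0$ is also at least $E_0+\gamma$.*

Consider the probability distribution on pairs $(s,s')$ proportional to $\langle s|\Pi e^{-\tau H(h)}|s'\rangle$. Its generating polynomial in $(s,1-s')$ is stable. By Theorem 4.9 of Ref. [12], increasing functions of disjoint sets of these variables are negatively correlated.

Let $N=\sum s_a=\sum s_a'$. If $|f|\le1$, both $2N(s)\pm f(s)$ are increasing in $s$. Therefore

$$
\operatorname{Cov}\bigl(2N\pm f(s),\,2N\mp f(s')\bigr)\ge0 .
$$

Adding the two inequalities, as in Newman's covariance bound [17], gives

$$
\operatorname{Cov}\bigl(f(s),f(s')\bigr)\le4\operatorname{Var}N=O(e^{-\gamma\tau})\qquad(\tau\to\infty).
$$

Take for $f$ a real $m=0$ eigenvector of the $S=1$ chain with energy $E_0+g$, $g>0$. The mean of $f(s)f(s')$ is asymptotic to a positive multiple of $e^{-g\tau}$, while the product of the means is $O(e^{-2g\tau})$. Hence $g\ge\gamma$.

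We can now prove result (2). In Eq. (7) keep only $\alpha=0$, and take $W=1$. At $\zeta=0$ the off-diagonal $G_{ab}$ are the thermal correlations $\langle S^yS^y\rangle$, and the diagonal ones vanish. At fixed $L$ and for $0\le\tau\le\beta/2$, the thermal correlations differ from $C(j,\tau)$ by $O(e^{-\beta\Delta/2})$. So, as $\epsilon\to0$ and then $\beta\to\infty$, the quantity $\epsilon k_0$ tends to a limit no greater than $1/h_*$.

Fix $t<h_*$. For large $\beta$ and small $\epsilon$, (A) and (B) apply with $\eta=\epsilon t$. The choice $\zeta_{j,n,0}=-i\epsilon h_j$ turns Eq. (7) into the Trotter approximation of $Z=\operatorname{Tr}e^{-\beta H(h)}$. In the $h$ plane, the discs of (B) are those whose boundary passes through $\pm it$. Letting $\epsilon\to0$ and using Hurwitz's theorem, we obtain

$$
Z\ne0\quad\text{for all complex }h_j\text{ with }|h_j-\bar h|<\sqrt{t^2+\bar h^2}. \tag{11}
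$$

Take real $h_j$ as in (2), and $t$ so close to $h_*$ that $\gamma=\sqrt{t^2+\bar h^2}-\delta$ is positive. A uniform field $B$ changes $h_j$ into $h_j+(-1)^jB$. By Eq. (11), $\beta^{-1}\ln Z$ is analytic for $|B|<\gamma$. Its real part is bounded above and its value at $B=0$ is bounded, both uniformly for large $\beta$. By Vitali's theorem its limit as $\beta\to\infty$ is analytic.

For real $B$ this limit is $\max_m(mB-E_m)$, which is piecewise linear. It must therefore be linear on $(-\gamma,\gamma)$. So there is a single sector $m_0$ with

$$
E_m\ge E_{m_0}+\gamma|m-m_0|\quad\text{for all }m .
$$

The hypothesis of (2) remains true when $h_j$, $\bar h$ and $\delta$ are scaled continuously to zero. Hence $m_0$ keeps its zero-field value, which is $0$. Applying (C) and letting $t\to h_*$ proves Eq. (5).

It remains to find the fields $h_j$ in a ground state of Eq. (1) at $\Gamma=0$. Any $R$ configuration gives $|h_j|\le\lambda n_j$. Put the field along $x$, and let $\psi$ be a real ground state of the chain. Term by term,

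$$
\langle\psi|H(h)|\psi\rangle\ \ge\ \bigl\langle|\psi|\,\big|H(\lambda n)\big|\,|\psi|\bigr\rangle ,
$$

where $|\psi|$ is the vector of absolute values. The Néel configuration thus minimizes the energy of all chains at once.

Suppose that another configuration does equally well on a chain with $n\not\equiv0$. Then $|\psi|$ is the strictly positive ground state of $H(\lambda n)$, and every term is an equality. The exchange terms force $\psi$ to have a constant sign in each sector $m$. The field terms then force $h_j=\pm\lambda n_j$, with one sign for all $j$. Equation (5) now applies with $|\bar h|=\delta=2\lambda$, or with $|\bar h|=4\lambda$ and $\delta=0$ when $x=1$. This completes the proof of (2).

We turn to result (4). The Hamiltonian (1) conserves $S^z_{\rm tot}$ on each chain separately. Transverse correlations between different chains therefore vanish, and the structure factor is exactly 1-D.

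Expanding in $\Gamma$ expresses the correlations within a chain as an average, with positive weights, over histories of the $\sigma_r^z$. In each history the chain sees a piecewise constant field with $|h_j(\tau)|\le4\lambda$. It is enough to obtain bounds that hold for all such fields.

In Eq. (7) keep $\alpha=\pm1$, and put

$$
\zeta_{j,n,\pm}=\pm\tfrac12\epsilon(-1)^jh_j(n\epsilon).
$$

The two factors at $(j,n)$ multiply to $1+\epsilon(-1)^jh_jS_j^z+O(\epsilon^2)$. The field is thus represented by a *real* point in the cube with $\eta=2\epsilon\lambda$. Since $iS^y=(A_++A_-)/2$, the average of the four $G_{ab}$ belonging to two space-time points tends to $\langle S^y_i(\tau)S^y_j(0)\rangle$ as $\epsilon\to0$. At $\zeta=0$, each $G_{ab}$ between distinct points is either zero or twice the zero-field correlation.

First take $W_{ab}=\exp[\frac12(\Delta-g)|\tau_a-\tau_b|]$, with $0<g<\Delta$ and distances measured on the time circle. The thermal corrections contribute $O(\beta e^{-g\beta/4})$ to $\epsilon k_0$, and $q_0$ stays bounded as $\beta\to\infty$. By Eq. (3),

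$$
\lim_{\beta\to\infty}\lim_{\epsilon\to0}\epsilon k_0\ \le\ c\int_0^\infty(1+\Delta\tau/\mu)\,e^{-g\tau/2}\,d\tau\ \le\ \frac{c'J}{g^2}.
$$

Hence $\eta k_0\le\frac12$ for $g=c_4\sqrt{J\lambda}$ with a suitable $c_4$. The first bound in Eq. (8) shows that transverse correlations decay at least as fast as $e^{-(\Delta-g)\tau}$ in every history. After averaging and letting $\beta\to\infty$, there is no spectral weight below $\Delta-g$.

Next take $W_{ab}=\exp(\mu|j_a-j_b|/4)$. By Eq. (3) the limits of $\epsilon Jk_0$ and $q_0$ are bounded uniformly in $L$. Equation (8) then gives

$$
|G_{ab}(\zeta)-G_{ab}(0)|\le c\,(\lambda/J)\,e^{-\mu|j_a-j_b|/2}.
$$

Summing over distances completes the proof of (4). These estimates hold whether or not the $R$ spins are ordered.

Result (3) follows from the Lee–Yang property and two sum rules. Let $e_\parallel$ and $e_\perp$ be minus the longitudinal and transverse nearest-neighbor correlations of the original, unrotated spins. Put $e=e_\parallel+2e_\perp$, and let $e_0$ be its value at $h=0$.

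The energy depends only on the magnitude of the staggered field, so the transverse susceptibility is $2I_{-1}=M/h$ [4]. The usual double commutator gives $I_1=2J(e_\parallel+e_\perp)+hM/2$. Therefore

$$
\bar\omega^2(h)=\frac hM\bigl[4J(e_\parallel+e_\perp)+hM\bigr],\qquad \bar\omega^2(0)=\frac{8Je_0}{3\chi}, \tag{12}
$$

where $\chi$ is the zero-field staggered susceptibility.

Consider first the factor $h/M$. By the stability of Eq. (7), $Z(h)$ has only imaginary zeros. It is even and of exponential type, so $Z(h)=Z(0)\prod_k(1+h^2/t_k^2)$ with real $t_k$. (Miyao used this product to compare longitudinal and transverse susceptibilities [18].) Thus

$$
\frac Mh=\frac2{\beta L}\sum_k\frac1{h^2+t_k^2}.
$$

By the Cauchy–Schwarz inequality, the reciprocal of this sum is a concave, non-decreasing function of $h^2$. Both properties persist as $\beta\to\infty$.

Put $\phi=\chi h/M$ and $y=(\chi h)^2=\phi^2M^2$. Then $\phi=1$ at $y=0$, and $\phi\ge\sqrt y$ because $M\le1$. Concavity gives $\phi\ge1+y/4$ for $y\le4$, and $y\ge M^2$. Hence

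$$
\text{either}\quad\phi\ge2\quad\text{or}\quad 2>\phi\ge1+M^2/4 . \tag{13}
$$

The bracket in Eq. (12) is controlled by three facts.

i) In the rotated frame, with the field along $x$, the ground state is positive and $S^x_jS^x_{j+1}-S^y_jS^y_{j+1}$ has non-negative entries. So $e_\parallel\ge e_\perp$, that is, $e_\parallel+e_\perp\ge\frac23e$.

ii) The Néel trial state gives $e\ge1$. The lowest eigenvalue of $\mathbf S_j\cdot(\mathbf S_{j-1}+\mathbf S_{j+1})$ is $-3$, which gives $e_0\le\frac32$.

iii) Since $M/h$ is non-increasing, the Hellmann–Feynman theorem gives
$$Je=Je_0-hM+\int_0^hM\,dh'\ \ge\ Je_0-hM/2 .$$

Substituting these into Eq. (12), we find

$$
\frac{\bar\omega^2(h)}{\bar\omega^2(0)}\ \ge\ \max\Bigl(\tfrac23\phi,\ \phi-b\,\phi^2M^2\Bigr),\qquad b=\frac1{8Je_0\chi}.
$$

At $h=0$ all staggered correlations are non-negative, so $I_0\ge\frac23+\frac23e_0\ge\frac43$. Also $I_0^2\le I_1I_{-1}=\frac23Je_0\chi$. Therefore $b\le3/64$.

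If $\phi\ge2$, the ratio is at least $4/3$, which implies Eq. (6). Otherwise, $\phi-b\phi^2M^2$ is increasing in $\phi$ on $[1,2]$. By Eq. (13) the ratio is then at least

$$
1+\frac{M^2}4-\frac3{64}\cdot\frac{25}{16}M^2\ \ge\ 1+\frac{M^2}6 .
$$

This proves (3).

We finally show that the system orders. Dilution destroys reflection symmetry, so we use a random-cluster representation of the kind developed in Ref. [19]. Define $\varsigma=(-1)^j\sigma^z$ for a Ni qubit and $\varsigma=-(-1)^j\sigma^z$ for an $R$ spin. Up to a constant,

$$
-\mathcal H=\frac J2\sum Q+\lambda\sum\delta_{\varsigma_r,\varsigma_a}+\Gamma\sum_r(1+\sigma_r^x),
$$

where the second sum runs over $R$ spins and the qubits of their Ni neighbors.

Expanding $\operatorname{Tr}\Pi e^{-\beta\mathcal H}$ gives Poisson events of three kinds on the world-lines. i) *Bond events*, at rate $J/2$, sever two qubit lines and join their two lower ends and their two upper ends. ii) *Links*, at rate $\lambda$, connect an $R$ line to a qubit line. iii) *Cuts*, at rate $\Gamma$, sever an $R$ line. In addition, at $\tau=0$ the two lines of each Ni site are exchanged with probability $\frac12$.

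The variable $\varsigma$ is constant on each connected cluster. A configuration therefore has weight $2^{\#\text{clusters}}$ relative to the Poisson law. Every correlation $\langle\varsigma\varsigma'\rangle$ equals the probability that the two points are connected, and so is non-negative.

One event changes the number of clusters by at most one. Consider a region of possible events that contains $N$ events, with Poisson mean $v$. Whatever happens outside the region, a property $\mathcal E$ of the events inside it has conditional probability at least

$$
e^{-v}\,\mathbb E_{\rm Poisson}\bigl[2^{-N}\mathbf 1_{\mathcal E}\bigr]. \tag{14}
$$

Fix a small absolute constant $\varepsilon_0$, and put

$$
\ell=\lceil x^{-1}\ln(1/\varepsilon_0)\rceil,\qquad \rho=\tfrac13\min(1,\lambda/J).
$$

Take an interval $I$ of at most $4\ell$ sites of one chain, one or two $R$ spins adjacent to it, and a time window of length $1/J$. An *attempt* is a region with two parts. The first consists of all bond events that touch $I$ during the window. The second consists of the links from each chosen $R$ spin to the first qubit of its neighbor in $I$, during a time $\rho/\lambda$ within the middle third of the window.

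The attempt *succeeds* if it contains exactly the following events. There is one link from each chosen $R$ spin. There is one bond event between the first qubits on each bond $(j,j+1)$ inside $I$, in the last third of the window for even $j$ and in the first third for odd $j$.

These bond events form a zigzag that joins the middle thirds of all first-qubit lines in $I$. A successful attempt thus connects these lines and the chosen $R$ spins. By Eq. (14), its conditional probability is at least

$$
\pi_0=\rho^2e^{-c\ell},
$$

with an absolute constant $c$.

Now run a closed self-avoiding path through all $L^2$ chains. Divide the chain direction into $\lfloor L/\ell\rfloor$ segments, each of length between $\ell$ and $2\ell$. To each segment, and each pair of consecutive chains on the path, assign a vertex. The vertices form a 2-D torus.

A vertex is represented by the first magnetic $R$ ion between its two chains within its segment. It is *vacant* if there is none. This happens independently for different vertices, with probability at most $(1-x)^\ell\le\varepsilon_0$. The two $R$ spins at the ends of any edge are adjacent to a common chain, within an interval of at most $4\ell$ sites.

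Each such interval shares a chain bond with only a bounded number of others. The edges can therefore be colored with an absolute number $n_c$ of colors, so that attempts of the same color are disjoint. Put

$$
N_0=\lceil\pi_0^{-1}\ln(1/\varepsilon_0)\rceil,\qquad t_0=(n_cN_0+1)/J .
$$

Suppose that $T,\Gamma\le\varepsilon_0/(2t_0)$. This follows from $T,\Gamma\le T_0$ for suitable $c_1$ and $c_2$. In the slab $0<\tau<t_0$, reserve the first window and allot $N_0$ of the others to each color.

Call an edge *open* if neither end is vacant, neither of its $R$ lines is cut in the slab, and at least one of its $N_0$ attempts succeeds. By Eq. (14), a given $R$ line is cut with conditional probability at most $2\Gamma t_0\le\varepsilon_0$. All attempts of a given edge fail with conditional probability at most $(1-\pi_0)^{N_0}\le\varepsilon_0$. Different edges use disjoint regions.

If a set $F$ of edges is closed, one of the three causes accounts for at least $|F|/3$ of them. These involve at least $|F|/12$ distinct vertices or edges. There are at most $3\cdot3^{|F|}$ ways to specify the cause and the vertices or edges responsible. Successive conditioning gives, jointly over the dilution and the events,

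$$
\mathbb P(\text{all edges of }F\text{ are closed})\le\omega_0^{|F|},\qquad\omega_0=9\varepsilon_0^{1/12}.
$$

The Peierls argument now applies. Two vertices that are not joined by open edges are separated by closed dual circuits. Either one of these surrounds one of the two vertices, or one has length at least $\lfloor L/\ell\rfloor$. The probability of this is at most

$$
c\sum_{n\ge4}n(3\omega_0)^n+cL^3\sum_{n\ge\lfloor L/\ell\rfloor}(3\omega_0)^n ,
$$

which is below $\frac12$ for small $\varepsilon_0$ and large $L$.

Any two vertices are thus represented by connected $R$ spins with probability at least $\frac12$. There are of order $L^3/\ell$ vertices and all correlations are non-negative, so the $R$ sublattice is ordered.

For two Ni sites on different chains, use the reserved window for one further attempt at each site. This attaches its first qubit to the $R$ spin of an adjacent vertex. These two attempts are disjoint from each other and from all the regions used above. The averaged staggered correlation of the two Ni spins is therefore at least $\frac14\cdot\frac12\pi_0^2$, whatever their distance. All the estimates are uniform as $T\to0$, and (1) is proved.

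In conclusion, Néel order and gapped Ni-chain excitations coexist in the model (1) with Kramers ions for every coupling and every non-zero concentration. For a uniform staggered field, Eq. (5) improves the bound $h$ of Ref. [9] to $\sqrt{h_*^2+h^2}$. It also stays positive when the field vanishes on an arbitrary set of sites.

Several questions remain open. We have not evaluated $h_*$, and Eq. (5) is not expected to be sharp. Equation (6) concerns the mean energy of the mode, and its coefficient $1/6$ is well below the estimate $1.56$ of Ref. [4]. We have not proved that the lower edge of the spectrum itself rises in a weak field. Single-ion anisotropy of the Ni spins is not included. Finally, an isotropic $R$–Ni exchange is expected to produce Goldstone modes and to fill the gap with a small amount of spectral weight, and that case will require a different argument.
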